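\documentclass[english]{amsart}

\usepackage[top=1.4in, bottom=1.3in, left=1.4in, right=1.4in]{geometry}
\usepackage{amssymb,mathtools}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{question}[thm]{Question}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\length}{length}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\ob}{\mathrm{ob}}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\BA}{\mathbb{A}}
\newcommand{\BD}{\mathbb{D}}
\newcommand{\BP}{\mathbb{P}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\CH}{\mathcal{H}}
\newcommand{\CL}{\mathcal{L}}
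\newcommand{\CN}{\mathcal{N}}

\title[Numerical Inequalities Modulo Powers of $p$]{The Miyaoka--Yau, Arakelov and Riemann--Hurwitz Inequalities Modulo Powers of $p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every prime $p$ and every $n$, we construct canonically polarized surfaces in characteristic $p$ that lift modulo $p^n$ over a ramified base and have arbitrarily large Chern slope $c_1^2/c_2$. The inequalities of Arakelov and Riemann--Hurwitz fail in the same way. For covers of a curve defined over the Witt vectors, we show that the Riemann--Hurwitz inequality holds modulo $p^2$ up to a factor linear in the ramification index, and that linear growth is optimal. Finally, we show that abelian schemes over the projective line modulo $p^r$ are constant when $r>p/(p-1)$, whatever the ramification.
\end{abstract}

\maketitle

\tableofcontents

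\setlength{\parskip}{0.7em}

\section*{Introduction}

Much of the geometry of complex curves and surfaces is governed by three inequalities. For a finite morphism $f:X\to Y$ of smooth projective curves, the Riemann--Hurwitz formula gives
\begin{equation}\label{EqRH}
\deg f\cdot(2g_Y-2)\le 2g_X-2.
\end{equation}
For an abelian scheme $A$ of relative dimension $g$ over a curve $X$ of positive genus, the Hodge bundle satisfies the inequality of Arakelov, Faltings and Deligne \cite{Ara,Fal,Del}
\begin{equation}\label{EqAr}
\deg\omega_A\le g\,(g_X-1),
\end{equation}
and over $\BP^1$ all abelian schemes are constant. For a surface of general type, one has the Bogomolov--Miyaoka--Yau inequality \cite{Miy,Yau}
\begin{equation}\label{EqBMY}
c_1^2\le 3c_2.
\end{equation}

None of these statements survives in characteristic $p$. The Frobenius morphism violates \eqref{EqRH}. Szpiro observed that pulling back a fibration by powers of Frobenius violates \eqref{EqAr} and \eqref{EqBMY} \cite{Szp}; for surfaces of a different kind, see \cite{Eas}. Moret-Bailly found non-constant abelian schemes over $\BP^1$ \cite{MB}.

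A lifting to the ring $W_2(k)$ of Witt vectors of length two is known to exclude many such phenomena. Raynaud showed that the Frobenius of a curve of genus at least two has no such lifting \cite{Ray}, and Deligne and Illusie derived degeneration and vanishing theorems from the same hypothesis \cite{DI}. Later, Langer proved \eqref{EqBMY} for surfaces of general type that lift to $W_2(k)$, when $p\geq3$ \cite{Lan15}; see \cite{LSZ} for closely related work and \cite{Lan22} for singular varieties. For the non-liftability of varieties built from Moret-Bailly's families, see \cite{Eke,RS}.

Less is known about liftings to $\CO_K/p^n$ when the $p$-adic field $K$ is ramified. Degeneration of the Hodge spectral sequence can then fail even for varieties that lift to $\CO_K$ \cite{WL}. The three inequalities are different in this respect, because they hold for anything that lifts to $\CO_K$. In fact, once we fix numerical invariants that violate one of them, the corresponding moduli space of polarized objects is of finite type and has no point of characteristic zero. Hence there is an $n$, independent of $K$, such that no object with these invariants lifts to $\CO_K/p^n$. The theorems of Raynaud and Langer suggest that $n$ should not depend on the invariants either.

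\begin{question}\label{MainQuestion}
Is there an integer $n$, depending only on $p$, such that \eqref{EqRH}, \eqref{EqAr} or \eqref{EqBMY} holds for all objects that lift to $\CO_K/p^n$ for some $K$?
\end{question}

We have not found this question treated in the literature. Surfaces that lift modulo a large power of $p$ and no further exist by Vakil's work \cite{Vak}, but that work does not address the inequality \eqref{EqBMY}.

The first aim of this paper is to answer Question \ref{MainQuestion} in the negative, for all three inequalities and all primes. The second is to determine what remains true. We fix an algebraically closed field $k$ of characteristic $p$, and write $W=W(k)$, $E=W[\frac1p]$ and $E_m=E(p^{1/p^m})$.

\begin{thm}[Theorem \ref{ThmBMY} and Corollary \ref{CorArakelov}]\label{IntroBMY}
Let $n\geq1$. There is a sequence $(S_m)_{m\ge0}$ of smooth projective surfaces over $k$ with ample canonical bundle, such that $S_m$ lifts to a smooth projective scheme over $\CO_{E_{n+m}}/p^n$, the number $c_2(S_m)$ is positive and independent of $m$, and $c_1^2(S_m)$ tends to infinity. Over the same rings, there are principally polarized abelian schemes of fixed dimension, over smooth projective curves of fixed genus, whose Hodge bundles have unbounded degree.
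\end{thm}

Thus the inequalities are not restored by enlarging their constants. Both sequences are obtained by base change along covers of curves, and for these we can describe the role of the ramification quite precisely.

\begin{thm}[Theorems \ref{ThmUnbounded} and \ref{ThmHurwitz}]\label{IntroRH}
Let $Y$ be a smooth projective curve over $W$ of genus at least two, and let $n\geq2$. For a finite morphism $f:X\to Y\otimes\CO_K/p^n$ of smooth projective curves over $\CO_K/p^n$, set
\[
\rho(f)=\frac{\deg f\cdot(2g_Y-2)}{2g_X-2},
\]
and let $e$ be the ramification index of $K$.
\begin{enumerate}
\item If $e<p^n$, then $\rho(f)\le1$. If $e\geq p^n$, then $\rho(f)\le e/p^{n-1}$.
\item There is a constant $c=c(Y,n)>0$ such that, for each of the fields $K=E_{n+m}$ with $m\geq0$, there is such a morphism with $\rho(f)=c\,e$.
\end{enumerate}
\end{thm}

The base curves in Theorem \ref{IntroBMY} depend on $n$. For the projective line, the answer to Question \ref{MainQuestion} is positive.

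\begin{thm}[Theorem \ref{ThmLine}]\label{IntroLine}
Let $K$ have uniformizer $\pi$ and ramification index $e$, and let $N>ep/(p-1)$. Then every abelian scheme over the projective line over $\CO_K/\pi^N$ is constant.
\end{thm}

Let us describe the proofs. Our surfaces are Frobenius pullbacks of a Kodaira fibration, as in \cite{Szp}, and the difficulty is to lift them. Suppose that $f:X\to Y$ is a morphism over $\CO_K/p^n$ whose differential is zero. By Taylor's formula, $f$ takes the same value at any two points that agree modulo $p$; this is the computation that underlies crystalline cohomology \cite{BO}. Consequently, the local liftings of a power of Frobenius glue after composition with $f$, although they do not glue themselves.

It remains to find one such $f$ with smooth source. Extracting $p$-th roots of coordinates to make differentials divisible by $p$ is a standard device (compare the alterations in \cite{Bei,Bha}), but it destroys good reduction. We extract the roots on a threefold instead, where the singularities of the special fiber have codimension two, and cut out a curve that avoids them. The last step is modeled on the use of Bertini's theorem by Kresch and Vistoli \cite{KV}. This construction is only a tool here, and we include the case that we need with a full proof.

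For the upper bound in Theorem \ref{IntroRH}, we reverse the argument. If $\rho(f)$ is large compared with $e$, then many divided derivatives of $f$ vanish, and $f$ identifies points that merely agree modulo $\pi$. This contradicts a form of Raynaud's theorem that goes back to Buium \cite{Bui}. For Theorem \ref{IntroLine}, we evaluate the Dieudonn\'e crystal over a disc that joins the given abelian scheme to its special fiber. A determinant of cohomology has constant valuation on this disc. The Frobenius computes this valuation at one point, and the Hodge filtration bounds it from below at another.

Two points remain open. Moret-Bailly's families show that Theorem \ref{IntroLine} is false for $N\le e$, and we do not decide the range $e<N\le ep/(p-1)$. We also do not prove an analog of Theorem \ref{IntroRH} (1) for arbitrary surfaces.

\begin{question}
Does \eqref{EqBMY} hold for surfaces of general type that lift to $\CO_K/p^n$, when $n$ is large in terms of $p$ and $e$?
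\end{question}

\subsection*{Structure of the Paper}

Section \ref{SecReview} recalls divided derivatives and the obstruction to lifting Frobenius. In Section \ref{SecCovers}, we construct covers of curves whose differential is divisible by $p^n$. In Section \ref{SecLifting}, we prove a lifting lemma and obtain covers of fixed genus and unbounded degree modulo $p^n$. Section \ref{SecSurfaces} applies this to surfaces and abelian schemes. Section \ref{SecBounds} contains the bound in terms of the ramification index. Section \ref{SecLine}, which is independent of the others, treats the projective line. In Appendix \ref{AppKodaira}, we check that the classical construction of a Kodaira fibration works over $W$.

\subsection*{Notations and Conventions}

\begin{itemize}
\renewcommand\labelitemi{--}
\item $p$ is any prime, $k$ is an algebraically closed field of characteristic $p$, and $W=W(k)$, $W_2=W/p^2$, $E=W[\frac1p]$.
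\item $K$ is a finite extension of $E$, with ring of integers $\CO_K$, uniformizer $\pi$ and ramification index $e$. Thus $\CO_K/p=k[\pi]/(\pi^e)$.
\item $K_m=K(\pi^{1/p^m})$, for a compatible choice of roots. For $K=E$ we take $\pi=p$.
\item A subscript that is a ring denotes base change.
\item A \emph{curve} over a ring is a smooth projective scheme with geometrically connected fibers of dimension one. Its genus is written $g_X$, and $\Omega_X$, $T_X$ are relative to the base ring.
\item A \emph{cover} is a finite morphism of curves. Degrees are computed on the special fiber. The \emph{differential} of $f:X\to Y$ is the map $df:f^*\Omega_Y\to\Omega_X$.
\item $\Fr$ is the absolute Frobenius. For a curve $C$ over $k$, we write $C^{(-m)}$ for the curve whose $m$-th Frobenius twist is $C$, and $F^m_C:C^{(-m)}\to C$ for the relative Frobenius. It has degree $p^m$, and the two curves have the same genus.
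\item $\omega_A$ is the bundle of invariant differentials of an abelian scheme $A$.
\end{itemize}

\section{Review of Divided Derivatives and Liftings of Frobenius}\label{SecReview}

The results of this section are known. We include the short proofs of the last two, since we need them in a specific form.

\begin{pro}[{\cite[\S16.11]{EGA}}]\label{PropTaylor}
Let $R$ be a ring, $V$ an affine $R$-scheme and $x:V\to\BA^1_R$ an \'etale morphism. There are $R$-linear operators $\partial^{[i]}$ on $\CO(V)$, for $i\geq0$, with $\partial^{[0]}=\mathrm{id}$ and $\partial^{[1]}=d/dx$, such that
\begin{equation}\label{EqComposition}
\partial^{[i-s]}\partial^{[s]}=\binom is\partial^{[i]}\qquad(0\le s\le i).
\end{equation}
If $B$ is an $R$-algebra and $a,b\in V(B)$ agree modulo a nilpotent ideal, then for all $h\in\CO(V)$,
\begin{equation}\label{EqTaylor}
b^*h=\sum_{i\geq0}a^*(\partial^{[i]}h)\cdot(b^*x-a^*x)^i.
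\end{equation}
\end{pro}

\begin{pro}[{\cite[Exp.~III]{SGA}}]\label{PropDef}
Let $R'\to R$ be a surjection of Artinian local rings with residue field $k$, and let $I$ be its kernel.
\begin{enumerate}
\item Every curve over $R$ lifts to a curve over $R'$.
\item Assume that the maximal ideal kills $I$. Let $X$ and $Y$ be curves over $R'$ and $f:X_R\to Y_R$ a morphism. The differences of local liftings of $f$ define a class
\[
\ob(f)\in H^1(X_k,f_k^*T_{Y_k})\otimes_kI,
\]
which vanishes if and only if $f$ lifts to $R'$. In that case the liftings form a torsor under $H^0(X_k,f_k^*T_{Y_k})\otimes_kI$.
\end{enumerate}
\end{pro}

The next lemma goes back to Tango \cite{Tan} and Martin-Deschamps \cite{MD}.

\begin{lem}\label{LemInjective}
Let $u:C'\to C$ be a cover of curves over $k$, with $g_C\geq1$. Let $\CN$ be a line bundle on $C$ with $p\deg\CN<2-2g_C$. Then $u^*:H^1(C,\CN)\to H^1(C',u^*\CN)$ is injective.
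\end{lem}

\begin{proof}
The cokernel of $\CO_C\to\Fr_*\CO_C$ embeds in $\Fr_*\Omega_C$, and $H^0(C,\Omega_C\otimes\CN^p)=0$. So $\Fr^*$ is injective on $H^1(C,\CN)$. The bundle $\CN^p$ satisfies the same hypothesis, and hence all powers of $\Fr^*$ are injective.

Let $\xi\in H^1(C,\CN)$ be the class of an extension $0\to\CN\to\CE\to\CO_C\to0$, and assume that $u^*\xi=0$. As a morphism of schemes, $u=\Fr^j\circ s$ with $s$ finite and generically \'etale. The summand $\CO_{C'}$ of $u^*\CE\cong u^*\CN\oplus\CO_{C'}$ is the maximal destabilizing subbundle, and it remains so on a Galois closure of $s$. By its uniqueness and Galois descent, it comes from a subbundle of $\Fr^{j*}\CE$. This subbundle maps isomorphically onto $\CO_C$. Therefore $\Fr^{j*}\xi=0$, and so $\xi=0$.
\end{proof}

For $f=\mathrm{id}$, the following is Raynaud's theorem \cite[Lemma I.5.4]{Ray}. The general case is essentially Buium's theorem that the first $p$-jet space of $Y$ is affine \cite{Bui}.

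\begin{pro}\label{PropRaynaud}
Let $Y$ be a curve over $W_2$ with $g_Y\geq2$, and let $f:C\to Y_k$ be a cover. Let $\tilde C$ be any lifting of $C^{(-1)}$ to $W_2$. Then $f\circ F_C$ does not lift to a morphism $\tilde C\to Y$.
\end{pro}

\begin{proof}
Choose a lifting $\tilde Y$ of $Y_k^{(-1)}$ to $W_2$. Write $F=F_{Y_k}$, and let $\kappa\in H^1(Y_k^{(-1)},F^*T_{Y_k})$ be the obstruction to lifting $F$ to a morphism $\tilde Y\to Y$. If a lifting existed, its differential divided by $p$ would be a map $F^*\Omega_{Y_k}\to\Omega_{Y_k^{(-1)}}$. Locally, it would send a generator to a form $x^{p-1}dx+dh$, which is non-zero because $x^{p-1}dx$ is not exact. This is impossible for degree reasons, so $\kappa\neq0$.

We have $f\circ F_C=F\circ u$, where $u:C^{(-1)}\to Y_k^{(-1)}$ is the twist of $f$. Choose local liftings $F_\alpha$ of $F$ and $u_\alpha$ of $u$. Since $dF=0$, we have $F_\alpha\circ u_\alpha=F_\alpha\circ u_\beta$ on overlaps. Hence the obstruction to lifting $F\circ u$ is $u^*\kappa$, which is non-zero by Lemma \ref{LemInjective}.
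\end{proof}

\section{Covers of Curves with Divisible Differential}\label{SecCovers}

In this section, we construct the auxiliary covers that are used in Section \ref{SecLifting}.

Let $Y$ be a curve over $\CO_K$. Set $\CO'=\CO_{K_1}$ and $\lambda=(\pi^{1/p})^e$, so that $\lambda^p\CO'=p\CO'$. Choose a line bundle $\CL$ on $Y$ of degree at least $2g_Y+1$. The transition functions of $\CL^p$ are $p$-th powers, and so a section $t$ of $\CL^p$ has a well-defined derivative $d\bar t\in H^0(Y_k,\Omega_{Y_k}\otimes\CL^p)$ on the special fiber. Sections of $\CL^p$ on $Y_k$ lift to $Y$ and separate tangent vectors. Thus the linear form $\bar t\mapsto d\bar t(y)$ is non-zero for each $y\in Y(k)$. We can therefore choose $t_1,t_2\in H^0(Y,\CL^p)$ such that $d\bar t_1$ and $d\bar t_2$ are non-zero and have no common zero.

Let $P$ be the $\BP^1$-bundle over $Y_{\CO'}$ obtained by adding a section at infinity to the total space of $\CL^p$. Let $M=P\times_{Y_{\CO'}}P$, with fiber coordinates $z_1$ and $z_2$. Using a local trivialization of $\CL$, we adjoin to the function field of $M$ elements $u_1,u_2$ with
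\begin{equation}\label{EqKummer}
u_i^p=t_i-\lambda^pz_i\qquad(i=1,2).
\end{equation}
The result does not depend on the trivialization. It is the field $K_1(Y)(u_1,u_2)$, and it has degree $p^2$ over the function field of $M$. Let $Z$ be the normalization of $M$ in this field. It is finite over $M$, and hence projective over $\CO'$.

Let $U_i\subset M_k$ be the open set where $d\bar t_i\neq0$ and $z_i\neq\infty$.

\begin{lem}\label{LemSmoothLocus}
Near every point above $U_1\cup U_2$, the scheme $Z$ is smooth over $\CO'$ of relative dimension three, and the image of $\Omega_Y$ in $\Omega_Z$ is contained in $p\,\Omega_Z$.
\end{lem}

\begin{proof}
By symmetry, we only treat $U_1$. Let $y\in Y_k$ be a point with $d\bar t_1(y)\neq0$. Choose an affine neighborhood $\Spec B\subset Y$ of $y$ on which $\CL$ is trivial and $t_1:\Spec B\to\BA^1_{\CO_K}$ is \'etale. Set $B'=B\otimes_{\CO_K}\CO'$ and
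\[
A=B'[z_1,u_1]/(u_1^p+\lambda^pz_1-t_1).
\]
This ring is free of rank $p$ over $B'[z_1]$, and it is a subring of the function field of $Z$. It is also \'etale over $\CO'[z_1,u_1]$, being a base change of the \'etale map $t_1$. So $A$ is smooth over $\CO'$.

The relative Frobenius of an \'etale morphism is an isomorphism. Hence the ring $B/p$ is generated by $k$, $\pi$, $t_1$ and $p$-th powers. All of these become $p$-th powers in $A/p$. We can therefore write
\[
t_2=\beta^p+\lambda^pc\qquad\text{with }\beta,c\in A.
\]
Set $w=(u_2-\beta)/\lambda$. The second equation of \eqref{EqKummer} becomes
\[
z_2=c-w^p-\sum_{j=1}^{p-1}\binom pj\lambda^{j-p}\beta^{p-j}w^j.
\]
The right-hand side lies in $A[w]$, because $\lambda^p$ divides the binomial coefficients, and its leading coefficient is $-1$. So it defines a finite morphism $\BP^1_A\to\BP^1_A$ from the $w$-line to the $z_2$-line. Consider the composition
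\[
\BP^1_A\to\BP^1_A\to\BP^1_{B'[z_1]}.
\]
It is finite, and its target is the open subset of $M$ over $\Spec B'$ where $z_1\neq\infty$. Its source is regular and has the same function field as $Z$. Therefore the source is the part of $Z$ above this open subset, and smoothness follows. Finally, $dt_1$ generates $\Omega_Y$ on $\Spec B$, and in $\Omega_A$ we have $dt_1=pu_1^{p-1}du_1+\lambda^pdz_1$.
\end{proof}

\begin{pro}\label{PropCover}
Let $Y$ be a curve over $\CO_K$ and $n\geq1$. There is a cover $f:X\to Y_{\CO_{K_n}}$ of curves over $\CO_{K_n}$ such that $df$ is divisible by $p^n$.
\end{pro}

\begin{proof}
By induction and the chain rule, it suffices to treat $n=1$. The complement of $U_1\cup U_2$ in $M_k$ is the union of the three sets
\[
\{z_1=z_2=\infty\},\qquad\{d\bar t_1=0,\ z_2=\infty\},\qquad\{d\bar t_2=0,\ z_1=\infty\}.
\]
Each has dimension at most one, and so does their preimage $\Sigma\subset Z_k$.

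Embed $Z$ in a projective space over $\CO'$, and let $X^*$ be its intersection with two hyperplanes whose reductions are general. Then $X^*_k$ does not meet $\Sigma$. By Bertini's theorem, it is a transversal intersection in the smooth threefold $Z_k\setminus\Sigma$. By the Jacobian criterion, $X^*$ is smooth over $\CO'$ of relative dimension one along its special fiber, and hence everywhere, since it is proper.

Every fiber of $Z_k\to Y_k$ is projective of dimension two, and so it meets $X^*_k$. Thus some connected component of $X^*_k$ dominates $Y_k$. As $\CO'$ is Henselian, it is the special fiber of a connected component $X$ of $X^*$. Then $X$ is a curve over $\CO'$. The morphism $f:X\to Y_{\CO'}$ is proper and is finite on the special fiber, so it is finite. By Lemma \ref{LemSmoothLocus}, $df$ is divisible by $p$.
\end{proof}

\section{Deformation Theory of Inseparable Covers}\label{SecLifting}

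We now isolate the property of a morphism that allows local liftings to be glued.

\begin{dfn}
Let $R$ be a ring and $J\subset R$ a nilpotent ideal. A morphism of $R$-schemes $f:X\to Y$ is \emph{$J$-constant} if, for every $R$-algebra $B$ and all $a,b\in X(B)$ that agree modulo $JB$, we have $f(a)=f(b)$.
\end{dfn}

\begin{lem}[Lifting Lemma]\label{LemLifting}
Assume that $X$ is smooth over $R$ and that $f:X\to Y$ is $J$-constant. Let $X'$ be an $R$-scheme and $u:X'_{R/J}\to X_{R/J}$ a morphism over $R/J$. Then $f_{R/J}\circ u$ lifts to an $R$-morphism $X'\to Y$.
\end{lem}

\begin{proof}
Cover $X'$ by affine open sets $V_\alpha$. By smoothness, $u$ lifts to morphisms $u_\alpha:V_\alpha\to X$. On overlaps, $u_\alpha$ and $u_\beta$ agree modulo $J$, and so $f\circ u_\alpha=f\circ u_\beta$.
\end{proof}

\begin{lem}\label{LemConstant}
Let $R$ be a ring in which $p$ is nilpotent, and let $f:X\to Y$ be a morphism of curves over $R$ with $df=0$. Then $f$ is $(p)$-constant.
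\end{lem}

\begin{proof}
Let $a,b\in X(B)$ agree modulo $p$. The statement is local on $\Spec B$. So we may assume that $a$ and $b$ factor through an affine open set with an \'etale coordinate $x$, which $f$ maps into an affine open set of $Y$. Let $h$ be the pullback of a function on the latter. Then $\partial^{[1]}h=0$, and \eqref{EqComposition} gives $i\,\partial^{[i]}h=0$ for all $i\geq1$. The element $(b^*x-a^*x)^i$ is divisible by $p^i$, and hence by $i$. Now \eqref{EqTaylor} gives $b^*h=a^*h$.
\end{proof}

\begin{thm}\label{ThmUnbounded}
Let $Y$ be a curve over $\CO_K$ and $n\geq1$. There is a cover $\varphi:C\to Y_k$ with the following property. For every $m\geq0$, the cover
\[
\varphi\circ F_C^m:C^{(-m)}\to Y_k
\]
lifts to a cover $f_m:X_m\to Y_{R_m}$ of curves over $R_m=\CO_{K_{n+m}}/p^n$. In particular, the genus of $X_m$ is independent of $m$, while $\deg f_m=p^m\deg\varphi$.
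\end{thm}

\begin{proof}
Let $f:X\to Y_{\CO_{K_n}}$ be as in Proposition \ref{PropCover}, and let $\varphi:C\to Y_k$ be its special fiber. By Lemma \ref{LemConstant}, the morphism $f_{R_m}$ is $(p)$-constant.

Write $\Lambda=\CO_{K_n}/p$, $\Lambda'=R_m/p$ and $\varpi=\pi^{1/p^{n+m}}$. Then $\Lambda'=k[\varpi]/(\varpi^{ep^{n+m}})$, and $\Lambda$ is its subring $k[\varpi^{p^m}]$. Therefore the $m$-th power of the Frobenius of $\Lambda'$ factors as
\[
\Lambda'\xrightarrow{\ \tau\ }\Lambda\hookrightarrow\Lambda',
\]
with $\tau$ surjective. By Proposition \ref{PropDef} (1), we can lift $X_\Lambda$ along the surjection $R_m\to\Lambda'\xrightarrow{\tau}\Lambda$ to a curve $X_m$ over $R_m$. By construction, the $m$-th Frobenius twist of $(X_m)_{\Lambda'}$ is $X_{\Lambda'}$. So the relative Frobenius is a $\Lambda'$-morphism
\[
u:(X_m)_{\Lambda'}\to X_{\Lambda'},
\]
and its special fiber is $F^m_C$. By Lemma \ref{LemLifting}, the composition $f_{\Lambda'}\circ u$ lifts to an $R_m$-morphism $f_m:X_m\to Y_{R_m}$. It is finite, because its special fiber is.
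\end{proof}

\begin{rmk}
Take $K=E$ and $g_Y\geq2$. The ramification index of $E_{n+m}$ is $p^{n+m}$, and $\rho(f_m)=p^m\rho(f_0)$. This proves Theorem \ref{IntroRH} (2), with $c=p^{-n}\rho(f_0)$.
\end{rmk}

\section{Applications to Chern Numbers and Hodge Bundles}\label{SecSurfaces}

We fix the Kodaira fibration $T\to Y$ over $W$ given by Proposition \ref{PropKodaira}. Let $g\geq2$ be the genus of its fibers, and let $\nu>0$ be the self-intersection of the relative canonical class of $T_k\to Y_k$.

\begin{thm}\label{ThmBMY}
Let $n\geq1$. There are positive integers $a$ and $b$, and for each $m\geq0$ a smooth projective connected surface $S_m$ over $k$ with ample canonical bundle, such that
\[
c_2(S_m)=a,\qquad c_1^2(S_m)=2a+p^mb,
\]
and $S_m$ lifts to a smooth projective scheme over $\CO_{E_{n+m}}/p^n$.
\end{thm}

\begin{proof}
Apply Theorem \ref{ThmUnbounded} to $Y$, with $K=E$, and set $\mathcal S_m=T\times_{Y,f_m}X_m$. This scheme is smooth and projective over $X_m$, and hence over $R_m=\CO_{E_{n+m}}/p^n$. Let $S_m$ be its special fiber and $q:S_m\to C^{(-m)}$ the projection. By Proposition \ref{PropKodaira}, the canonical bundle of $S_m$ is ample.

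Since $q$ is smooth, $\Omega_{S_m}$ is an extension of the line bundle $\Omega_q$ by the line bundle $q^*\Omega_{C^{(-m)}}$. Let $\alpha$ and $\beta$, respectively, be their classes. We have
\[
\alpha^2=\nu\deg f_m,\qquad\alpha\cdot\beta=(2g-2)(2g_C-2),\qquad\beta^2=0.
\]
Moreover $c_2(S_m)=\alpha\cdot\beta$ and $c_1^2(S_m)=(\alpha+\beta)^2$. So the formulas hold with $a=(2g-2)(2g_C-2)$ and $b=\nu\deg\varphi$. Note that $a>0$, because $g_C\geq g_Y\geq2$.
\end{proof}

\begin{cor}\label{CorArakelov}
Let $A_m$ be the Jacobian of $\mathcal S_m\to X_m$. It is a principally polarized abelian scheme of relative dimension $g$ over a curve of genus $g_C$ over $\CO_{E_{n+m}}/p^n$, and $\deg\omega_{A_m}=p^mb/12$.
\end{cor}

\begin{proof}
On the special fiber, the Hodge bundle is $q_*\Omega_q$. By Riemann--Roch and duality,
\[
\chi(\CO_{S_m})=(g-1)(g_C-1)+\deg q_*\Omega_q=\frac a4+\deg q_*\Omega_q.
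\]
By Noether's formula, the left-hand side is $(3a+p^mb)/12$.
\end{proof}

\begin{rmk}
Let $p\geq3$ and let $m$ be large. By \cite{Lan15}, the surface $S_m$ does not lift to $W_2$. Nevertheless, $p^{n-1}$ is non-zero in its versal deformation ring.
\end{rmk}

\section{Bounds in Terms of the Ramification Index}\label{SecBounds}

Throughout this section, $Y$ is a curve over $W$ with $g_Y\geq2$. We fix $n\geq2$, set $R=\CO_K/p^n$, and consider a cover $f:X\to Y_R$. Note that $g_X\geq g_Y\geq2$. Since $n\geq2$, the ring $\bar R=\CO_K/\pi^{e+1}$ is a quotient of $R$. It is a $W_2$-algebra, and $pW_2\to p\bar R$ is bijective.

\begin{lem}\label{LemNotConstant}
The morphism $f_{\bar R}$ is not $(\pi)$-constant.
\end{lem}

\begin{proof}
Assume that it is. Let $\tilde C$ be a lifting of $X_k^{(-1)}$ to $W_2$, and set $G=f_k\circ F_{X_k}$. By Lemma \ref{LemLifting}, $G$ lifts to a morphism $\tilde G:\tilde C_{\bar R}\to Y_{\bar R}$.

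Over $\bar R/p=k[\pi]/(\pi^e)$, both curves are base changes of their special fibers. The line bundle $G^*T_{Y_k}$ has negative degree, so by Proposition \ref{PropDef} (2) the morphism $G$ has only one lifting to this ring. Therefore $\tilde G$ reduces modulo $p$ to the base change $G_{\bar R/p}$, and the obstruction to lifting $G_{\bar R/p}$ to $\bar R$ vanishes. We can compute this obstruction with local liftings that are defined over $W_2$. So it corresponds, under $pW_2\cong p\bar R$, to the obstruction to lifting $G$ to a morphism $\tilde C\to Y_{W_2}$. The latter is non-zero by Proposition \ref{PropRaynaud}, which is a contradiction.
\end{proof}

Let $I$ be the ideal of the diagonal in $X\times_RX$.

\begin{dfn}
Let $s\geq0$. We say that $f$ is \emph{stationary to order $s$} if $1\otimes h-h\otimes1\in I^{s+1}$ for every local section $h$ of $\CO_X$ that is pulled back from $Y_R$. In an \'etale coordinate, this means that $\partial^{[i]}h=0$ for $1\le i\le s$.
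\end{dfn}

\begin{lem}\label{LemStationary}
The cover $f$ is stationary to order $s$ for every integer $0\le s<\rho(f)$.
\end{lem}

\begin{proof}
The case $s=0$ is trivial. Let $1\le s<\rho(f)$, and assume that $f$ is stationary to order $s-1$. Then $h\mapsto1\otimes h-h\otimes1$ induces an $R$-linear derivation with values in $I^s/I^{s+1}=\Omega_X^{\otimes s}$, that is, a section of $f^*T_{Y_R}\otimes\Omega_X^{\otimes s}$. This line bundle has degree
\[
s(2g_X-2)-\deg f\cdot(2g_Y-2)<0.
\]
It is a successive extension of copies of its special fiber, and so it has no non-zero section.
\end{proof}

\begin{lem}\label{LemRamification}
If $f$ is stationary to order $p^j$ for some $j\geq0$, then $e\geq p^{n+j}$.
\end{lem}

\begin{proof}
Assume that $p^{n+j}\geq e+1$. We show that $f_{\bar R}$ is $(\pi)$-constant, contrary to Lemma \ref{LemNotConstant}. Let $B$ be an $\bar R$-algebra, and let $a,b\in X(B)$ agree modulo $\pi$. Choose $x$ and $h$ as in the proof of Lemma \ref{LemConstant}, and set $\epsilon=b^*x-a^*x\in\pi B$. By \eqref{EqTaylor}, it suffices to show that $a^*(\partial^{[i]}h)\,\epsilon^i=0$ for every $i\geq1$.

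Let $v$ be the $p$-adic valuation of $i$. For $0\le l\le v$ we have
\[
\binom i{p^l}=\frac i{p^l}\binom{i-1}{p^l-1},
\]
and the last factor is prime to $p$ by Lucas's theorem. So $\binom i{p^l}$ has valuation $v-l$. If moreover $l\le j$, then $\partial^{[p^l]}h=0$, and \eqref{EqComposition} gives $p^{v-l}\partial^{[i]}h=0$. There are three cases.
\begin{itemize}
\item[(i)] If $v\le j$, we take $l=v$ and obtain $\partial^{[i]}h=0$.
\item[(ii)] If $j<v<n+j$, we take $l=j$ and obtain $p^{n-1}\partial^{[i]}h=0$. Since $X$ is flat over $R$, the function $\partial^{[i]}h$ is divisible by $p$. The term then lies in $p\pi B=0$.
\item[(iii)] If $v\geq n+j$, then $i\geq e+1$, and $\epsilon^i=0$.\qedhere
\end{itemize}
\end{proof}

\begin{thm}\label{ThmHurwitz}
If $e<p^n$, then $\rho(f)\le1$. If $e\geq p^n$, then $\rho(f)\le e/p^{n-1}$.
\end{thm}

\begin{proof}
There is nothing to prove if $\rho(f)\le1$. Otherwise, choose $j\geq0$ with $p^j<\rho(f)\le p^{j+1}$. Lemmas \ref{LemStationary} and \ref{LemRamification} give $e\geq p^{n+j}$. Hence $e\geq p^n$ and $\rho(f)\le p^{j+1}\le e/p^{n-1}$.
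\end{proof}

\begin{rmk}
The cover $f$ is stationary to order one exactly when $df=0$. So Lemma \ref{LemRamification} and Proposition \ref{PropCover} show that the least $e$ for which $Y$ has a cover with zero differential over some $\CO_K/p^n$ is exactly $p^n$.
\end{rmk}

\section{Abelian Schemes over the Projective Line}\label{SecLine}

We need the following properties of the Dieudonn\'e crystal. The ideal $(p)$ always carries its canonical divided powers.

\begin{pro}[{\cite[\S2.5]{BBM}}]\label{PropCrystal}
Let $S$ be a scheme on which $p$ is nilpotent, and let $A$ be an abelian scheme over $S\otimes\BZ/p$. The first crystalline cohomology of $A$ defines a vector bundle $\BD(A)_S$ on $S$, with the following properties.
\begin{enumerate}
\item It is additive and contravariant in $A$, and it commutes with pullback in $S$.
\item If $A$ lifts to an abelian scheme $\tilde A$ over $S$, then $\BD(A)_S=H^1_{\dR}(\tilde A/S)$, which is an extension of $\omega_{\tilde A^\vee}^\vee$ by $\omega_{\tilde A}$.
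\item If $S$ is smooth over a ring $\Lambda$, then $\BD(A)_S$ has a natural connection relative to $\Lambda$.
\end{enumerate}
\end{pro}

Let $\Lambda$ be a $p$-adically complete Noetherian ring, and let $A$ be an abelian scheme over $\BP^1_{\Lambda/p}$. By Grothendieck's existence theorem, the bundles on the schemes $\BP^1_{\Lambda/p^s}$ come from a vector bundle with connection on $\BP^1_\Lambda$. We denote it by $\CH(A,\Lambda)$.

A vector bundle with connection on the projective line over a field of characteristic zero is trivial. Indeed, each of its line bundle summands inherits a connection, and so has degree zero. For $\Lambda=\CO_K$, it follows that $\CH=\CH(A,\CO_K)$ has degree zero, that $H^0(\CH(-1))=0$, and that the number
\[
\ell(A,\CO_K)=\length_{\CO_K}H^1\big(\BP^1_{\CO_K},\CH(-1)\big)
\]
is finite. We compute it in two steps.

\begin{lem}\label{LemLengthW}
Let $A$ be an abelian scheme over $\BP^1_k$. Then $(p-1)\,\ell(A,W)=p\deg\omega_A$.
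\end{lem}

\begin{proof}
Let $\CH=\CH(A,W)$, and let $\Phi$ be the lifting of $\Fr$ to $\BP^1_W$ that raises the coordinate to the $p$-th power. The relative Frobenius of $A$ induces a map $\Phi^*\CH\to\CH$. Its compositions with the Verschiebung are equal to $p$, so it is injective and its cokernel is killed by $p$. Modulo $p$, its image is the first step of the conjugate filtration of $H^1_{\dR}(A/\BP^1_k)$. So the Cartier isomorphism gives an exact sequence
\[
0\to\Phi^*\CH\to\CH\to\Fr^*\omega_A\to0.
\]
We twist by $\CO(-1)$ and take the alternating sums of the lengths of the cohomology groups. The middle term gives $-\ell(A,W)$. Since $\Phi_*\CO(-1)\cong\CO(-1)^{\oplus p}$, the projection formula shows that the first term gives $-p\,\ell(A,W)$. By Riemann--Roch, the last term gives $\deg\Fr^*\omega_A=p\deg\omega_A$.
\end{proof}

\begin{lem}\label{LemLengthK}
Let $A$ be an abelian scheme over $\BP^1_{\CO_K/p}$. Then $\ell(A,\CO_K)=e\,\ell(A_k,W)$.
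\end{lem}

\begin{proof}
Let $\Lambda=\CO_K\langle z\rangle$ be the $p$-adic completion of $\CO_K[z]$. Consider the homomorphism of $k$-algebras
\[
\psi:\CO_K/p=k[\pi]/(\pi^e)\to\Lambda/p,\qquad\pi\mapsto\pi z,
\]
and set $\CH=\CH(\psi^*A,\Lambda)$. For an integer $a$ of a finite extension of $K$, let $\CH_a$ be the restriction of $\CH$ to $z=a$. By Proposition \ref{PropCrystal} (1),
\[
\CH_1=\CH(A,\CO_K)\qquad\text{and}\qquad\CH_0=\CH(A_k,W)\otimes_W\CO_K.
\]

The complex $R\Gamma(\BP^1_\Lambda,\CH(-1))$ is represented, compatibly with base change, by a map of finite projective $\Lambda$-modules placed in degrees $0$ and $1$. These modules are free, because $\Lambda$ is $\pi$-adically complete and $\Lambda/\pi=k[z]$. Each $\CH_a$ has a connection, so it is trivial on the generic fiber, and our map becomes an isomorphism after setting $z=a$ and inverting $p$. It is therefore given by a square matrix, whose determinant $\theta\in\Lambda$ has no zero on the closed unit disc. By Weierstrass preparation, $\theta$ is a power of $\pi$ times a unit of $\Lambda$. So $\theta(0)$ and $\theta(1)$ have the same $\pi$-adic valuation. These valuations are the lengths of $H^1(\CH_0(-1))$ and $H^1(\CH_1(-1))$.
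\end{proof}

\begin{thm}\label{ThmLine}
Let $R=\CO_K/\pi^N$ with $N>ep/(p-1)$. Every abelian scheme $A$ over $\BP^1_R$ is the pullback of an abelian scheme over $R$.
\end{thm}

\begin{proof}
Set $d=\deg\omega_{A_k}$. Since $N>e$, we have $R/p=\CO_K/p$, and we can form $\CH=\CH(A_{R/p},\CO_K)$. By Lemmas \ref{LemLengthW} and \ref{LemLengthK},
\[
\length H^1(\CH(-1))=\frac{ep}{p-1}\,d.
\]
In particular, $d\geq0$. By Proposition \ref{PropCrystal} (2), $\omega_A$ is a subsheaf of $\CH/\pi^N$. As $H^0(\CH(-1))=0$, we obtain injections
\[
H^0(\omega_A(-1))\hookrightarrow H^0\big(\CH(-1)/\pi^N\big)\hookrightarrow H^1(\CH(-1)).
\]
The sheaf $\omega_A(-1)$ is a successive extension of $N$ copies of $\omega_{A_k}(-1)$, which has Euler characteristic $d$. So the first module has length at least $Nd$. Therefore $Nd\le epd/(p-1)$, and this forces $d=0$.

The rest of the argument is standard. Since $\CH$ has degree zero, Proposition \ref{PropCrystal} (2) shows that the Hodge bundle of $A_k^\vee$ has degree zero as well. By Zarhin's trick, $B=(A_k\times A_k^\vee)^4$ has a principal polarization over the generic point, and it extends over $\BP^1_k$ by the N\'eron property. As $\BP^1_k$ is simply connected, $B$ admits level structures of every level prime to $p$. The determinant of the Hodge bundle is ample on the resulting fine moduli scheme \cite[V.2]{FC}, and $\deg\omega_B=0$. So $B$ is constant. The projector of $B$ onto $A_k$ is constant by rigidity, and hence $A_k$ is constant.

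Let $A^0$ be the fiber of $A$ over $0\in\BP^1(R)$. Assume that, modulo $\pi^i$ for some $1\le i<N$, we have an isomorphism between $A$ and the pullback of $A^0$ that is the identity over $0$. The local liftings of this abelian scheme modulo $\pi^{i+1}$ have no non-trivial automorphisms, and they form a torsor under $\Lie(A_k)\otimes\Lie(A_k^\vee)$ \cite[\S2.2]{Oor}. This is a trivial bundle on $\BP^1_k$. The difference between our two liftings is a global section of it that vanishes at $0$, and so it is zero. By induction on $i$, the theorem follows.
\end{proof}

\appendix

\section{A Kodaira Fibration over the Witt Vectors}\label{AppKodaira}

The following construction is due to Kodaira \cite{Kod} and Atiyah \cite{Ati}.

\begin{pro}\label{PropKodaira}
There is a curve $Y$ over $W$ with $g_Y\geq2$, and a smooth projective morphism $T\to Y$ whose geometric fibers are connected curves of genus at least two, with the following properties.
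\begin{enumerate}
\item The relative canonical class of $T_k\to Y_k$ has positive self-intersection.
\item For every cover $C\to Y_k$, the canonical bundle of $T_k\times_{Y_k}C$ is ample.
\end{enumerate}
\end{pro}

\begin{proof}
Fix a prime $l\neq p$. Recall that finite \'etale covers of the special fiber of a curve over $W$ lift uniquely. Let $Y$ be a connected \'etale cyclic cover of degree $l$ of a curve of genus two over $W$, and let $\sigma$ generate its Galois group. Let $h:D\to Y$ be the maximal abelian \'etale cover of exponent $l$. Then $h^*$ is zero on $H^1(Y_k,\BZ/l)$.

The graphs $\Gamma_i\subset Y\times_WD$ of the maps $\sigma^i\circ h$, for $0\le i<l$, are disjoint and \'etale over $Y$. Let $\Gamma$ be their sum, and consider its class in $H^2(Y_k\times D_k,\mu_l)$. The K\"unneth component of type $(1,1)$ vanishes, since $\Gamma$ is a pullback along $\mathrm{id}\times h$. The other two components vanish, since $\Gamma$ has degrees $l$ and $l\deg h$ on the two rulings. By proper base change and the Kummer sequence, $\CO(\Gamma)$ has an $l$-th root on $Y\times_WD$. Let $T\to Y\times_WD$ be the corresponding cyclic cover of degree $l$ branched along $\Gamma$. The morphism $T\to Y$ is smooth, because $\Gamma$ is \'etale over $Y$ and $l$ is invertible. Its geometric fibers are totally ramified covers of fibers of $D$, so they are connected of genus at least two.

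We now work on the special fiber. Let $K_D$ denote the pullback of the canonical class of $D$, and set $\delta=2g_D-2=\deg h\cdot(2g_Y-2)$. We have $K_D\cdot\Gamma_i=\delta$ and $\Gamma_i^2=-\delta$. The relative canonical class of $T_k\to Y_k$ is numerically the pullback of $K_D+(1-\frac1l)\Gamma$. Its self-intersection is
\[
l\Big(2\big(1-\tfrac1l\big)l\delta-\big(1-\tfrac1l\big)^2l\delta\Big)=(l^2-1)\,\delta>0.
\]
This proves (1).

The class $K_D+\Gamma$ is nef, because $K_D$ is nef and $(K_D+\Gamma)\cdot\Gamma_i=0$. Let $\Gamma_C$ be the pullback of $\Gamma$ to $C\times D_k$. The surface $T_k\times_{Y_k}C$ is finite over $C\times D_k$, and its canonical class is numerically the pullback of
\[
\Big(K_C+\frac1lK_D\Big)+\Big(1-\frac1l\Big)(K_D+\Gamma_C).
\]
The first summand is ample and the second is nef, which proves (2).
\end{proof}

\end{document}
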